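# The sharp-interface limit of a diffuse-interface Landau–de Gennes model: unconditional convergence, regularity and rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the diffuse-interface Landau–de Gennes energy of Wu, Shi, Han, Zhang, Majumdar and Zhang for a nematic droplet in an isotropic liquid. Their sharp-interface limit assumes that minimizers are uniformly bounded and converge to a continuous tensor field and a smooth droplet lying away from the container wall. We remove all of these assumptions. In any bounded Lipschitz container we prove Γ-convergence on the whole energy space, uniform convergence of minimizing tensor fields along subsequences, and smoothness of the limiting free interface. The droplet can be forced to touch the wall, and in a smooth container its whole boundary is $C^{1,1}$. For smooth containers we also determine the minimum energy up to an error $O(\varepsilon)$, where $\varepsilon$ is the interface width. It converges at the rate $\varepsilon|\log\varepsilon|$, and this rate is optimal.

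## 1. Introduction

A nematic liquid crystal is a fluid whose elongated molecules share a local orientation. When a drop of it is immersed in an isotropic liquid, anchoring at the surface distorts the orientation, and the drop changes shape to relieve the distortion. The spindle-shaped drops called tactoids arise in this way. Since shape and order parameter are both unknown, existence results often restrict the admissible shapes; see [3, 4].

Wu, Shi, Han, Zhang, Majumdar and Zhang [1] describe the drop by a phase field $\phi$, coupled to the Landau–de Gennes (LdG) tensor $Q$ in an energy $E_\varepsilon$. Their main result [1, Theorem 7] identifies a sharp-interface energy $E_0$ under two assumptions on the minimizers $(Q_\varepsilon,\phi_\varepsilon)$:

1. The $Q_\varepsilon$ are continuous, uniformly bounded, and converge weakly to a continuous field $Q_0$.
2. The $\phi_\varepsilon$ converge to the indicator function of a smooth region $D_0$ compactly contained in the container $\Omega$.

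The conclusion is that $(Q_0,D_0)$ minimizes $E_0$ among pairs with the same regularity. Guan, Wang and Zhang [2] recently treated a modified energy with two small parameters. Their matching bounds are also restricted to $C^2$ droplets compactly contained in $\Omega$.

We prove the sharp-interface limit for the model of [1] with no assumption on the minimizers. Along a subsequence, assumption 1 always holds, and so does the smoothness of the free interface in assumption 2. The condition $D_0\subset\subset\Omega$ is false in general.

We also address the rate of convergence, a question raised in [1]. In a smooth container we show that
$$\min E_\varepsilon=\min\{E_0[Q,D]:\operatorname{dist}(D,\partial\Omega)\ge t_\varepsilon\}+O(\varepsilon),\qquad t_\varepsilon=\tfrac{b_0}{2}\,\varepsilon|\log\varepsilon|,$$
where $b_0$ is an explicit constant. For the scalar Cahn–Hilliard energy, the wall term in the limit goes back to [6], and the expansion under a mass constraint to Leoni and Murray [7]. Fonseca, Kreutz and Leoni [8] found the scale $\varepsilon|\log\varepsilon|$ for scalar Dirichlet problems whose limit has no interior interface.

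Several tools are borrowed. The lower bound adapts the duality argument of [1, 5]. We use Almgren's volume-fixing variations [12], penalization of the volume as in [11], an energy comparison from [10], and classical arguments for obstacles [19, 20]. Interface regularity starts from a theorem of Simmons [13].

Section 2 describes the model. Section 3 proves a maximum principle for arbitrary phase fields, by a truncation of $Q$ that lowers every term of the energy. Section 4 contains the main theorem, and Section 5 treats the rate and contact with the wall. Section 6 lists what remains open.

## 2. Diffuse-interface Landau–de Gennes model

Let $\Omega\subset\mathbb R^3$ be a bounded connected Lipschitz domain, and let $0<V_0<|\Omega|$. Let $\mathcal S_0$ be the space of symmetric traceless $3\times3$ matrices. Functions on $\Omega$ are extended by zero. We use the nondimensional energy of [1], with positive parameters $\lambda,\omega_p,\omega_a,\omega_v$, shifted by a constant so that it is nonnegative.

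**(a) LdG and void energies.** For $A<0<B$ put
$$F_b(Q)=\tfrac A2\operatorname{tr}Q^2-\tfrac B3\operatorname{tr}Q^3+\tfrac14(\operatorname{tr}Q^2)^2,\qquad s_+=\tfrac14\big(B+\sqrt{B^2-24A}\big),$$
$$G(Q,s)=\lambda^2\big(F_b(Q)-\min F_b\big)+\tfrac12\omega_v\lambda^2(1-s)^2|Q|^2,\qquad J[Q,\phi]=\int_\Omega\tfrac12|\nabla Q|^2+G(Q,\phi).$$

**(b) Mixing and anchoring energies.** Put $\sigma=\omega_p\lambda$, $\kappa=\omega_a/\omega_p$, $W(s)=s^2(1-s)^2$, and
$$M(Q)=Q+\tfrac{s_+}3I,\qquad a(Q)=I+\kappa M(Q)^2,\qquad f(Q,\xi)=\sqrt{\xi\cdot a(Q)\xi}.$$
The diffuse-interface energy is
$$E_\varepsilon[Q,\phi]=J[Q,\phi]+\sigma\int_\Omega\varepsilon f(Q,\nabla\phi)^2+\varepsilon^{-1}W(\phi).$$
The admissible class $\mathscr A$ consists of the pairs in $H_0^1(\Omega;\mathcal S_0)\times H^1_0(\Omega)$ with $\int\phi=V_0$. The minimum $m_\varepsilon$ over $\mathscr A$ is attained [1, Proposition 2].

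**(c) Sharp-interface energy.** A field $Q\in H^1(\mathbb R^3)$ has a Lebesgue value at $\mathcal H^2$-almost every point, and we always use these values. An $H^1$-convergent sequence has a subsequence converging $\mathcal H^2$-a.e. (see [18, Chapter 4]). By mollification, the Gauss–Green formula holds for bounded $H^1$ vector fields on bounded sets of finite perimeter.

For $Q\in H_0^1(\Omega;\mathcal S_0)$ and a set $D$ of finite perimeter $P(D)$ in $\mathbb R^3$, with outer normal $\nu$, define
$$\mathcal F_Q(D)=\int_{\partial^*D}f(Q,\nu)\,d\mathcal H^2,\qquad E_0[Q,D]=J[Q,1_D]+\frac\sigma3\mathcal F_Q(D).$$
The part of $\partial^*D$ on the wall is included. There $Q=0$, so $f$ equals
$$b_0=(1+\kappa s_+^2/9)^{1/2}.$$
Let $\mathscr A_0$ be the class of such pairs with $D\subset\Omega$ and $|D|=V_0$. Put
$$\Omega_t=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>t\},\qquad m(t)=\inf\{E_0[Q,D]:(Q,D)\in\mathscr A_0,\ D\subset\Omega_t\},$$
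and set $m_0=m(0)$ and $t_\varepsilon=\frac{b_0}2\varepsilon|\log\varepsilon|$.

Throughout, $\varepsilon$ and $t$ are small, and constants $C,c>0$ do not depend on them. The constants in Sections 3 and 4 depend on $\omega_a,\omega_v$ only through upper bounds.

## 3. Uniform maximum principle

Radial truncation, which is natural for the classical LdG bound [9], can increase the anchoring energy. We truncate in the nuclear norm of $M(Q)$ instead.

Let $\rho_0$ be the positive root of $\rho^2-B\rho+A$. For $\rho\ge\rho_0$ set
$$K_\rho=\{Q\in\mathcal S_0:\operatorname{tr}|M(Q)|\le s_++\sqrt3\rho\}.$$
This convex set contains $\{|Q|\le\rho\}$ and lies in $\{|Q|\le s_++\sqrt3\rho\}$. Let $\Pi=\Pi_\rho$ be the nearest-point projection onto it.

**Lemma 1.** *Put $Z=Q-\Pi Q$.*

*(a) For all $\xi$, we have $f(\Pi Q,\xi)\le f(Q,\xi)$, $\;M(Q)\xi\cdot Z\xi\ge0$, and $|Z\xi|\le|M(Q)\xi|$.*

*(b) For all $s$, we have $G(\Pi Q,s)\le G(Q,s)$ and $\partial_QG(Q,s):Z\ge0$.*

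*(c) If $Q\in H_0^1$, then $\Pi Q\in H_0^1$ and $\nabla(\Pi Q):\nabla Z\ge0$ a.e.*

*In particular, $\Pi$ increases neither $E_\varepsilon$ nor $E_0$.*

*Proof.* (a) The projection commutes with orthogonal conjugation. Conjugating by the matrices $\operatorname{diag}(\pm1,\pm1,\pm1)$ shows that $\Pi Q$ is diagonal when $Q$ is.

Let $\mu_i$ and $\mu_i'$ be the diagonal entries of $M(Q)$ and $M(\Pi Q)$. Then $\mu'$ is the point nearest to $\mu$ subject to $\sum\mu_i'=s_+$ and $\sum|\mu_i'|\le s_++\sqrt3\rho$. The optimality conditions give
$$\mu_i-\mu_i'=\theta(z_i-\bar z),\qquad\theta\ge0,\quad|z_i|\le1,\quad z_i\mu_i'=|\mu_i'|,$$
where $\bar z$ is the mean of the $z_i$. Therefore
$$\mu_i'(\mu_i-\mu_i')=\theta(|\mu_i'|-\bar z\mu_i')\ge0.$$
So $\mu_i'$ lies between $0$ and $\mu_i$, which gives all three inequalities.

(b) Suppose $Z\ne0$, and let $X=\Pi Q+\tau Z$ with $0\le\tau\le1$. Since $K_\rho$ contains the ball of radius $\rho$, we have $X:Z\ge\Pi Q:Z\ge\rho|Z|$. In particular $|X|\ge\rho$. As $\rho>B$ and $A+\rho^2>0$,
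$$\partial_QF_b(X):Z\ge\big[(A+|X|^2)\rho-B|X|^2\big]|Z|\ge\rho(\rho^2-B\rho+A)|Z|\ge0.$$
Together with $X:Z\ge0$, this proves (b).

(c) The projection is Lipschitz, fixes $0$, and satisfies $(\Pi X-\Pi Y):\big((X-\Pi X)-(Y-\Pi Y)\big)\ge0$. Apply this to difference quotients. ∎

Call $Q$ a critical point of $E_\varepsilon[\cdot,\phi]$ if it has finite energy and the first variation vanishes in every direction $Z\in H_0^1$ with $Z\nabla\phi\in L^2$.

**Theorem 2.** *Let $\phi\in H^1(\Omega)$ be arbitrary. Every critical point of $E_\varepsilon[\cdot,\phi]$ satisfies*
$$|Q|\le R:=s_++\sqrt3\rho_0\quad\text{a.e.}$$
*The same bound holds for minimizers of $E_0[\cdot,D]$.*

*Proof.* By Lemma 1(a), $Z=Q-\Pi_{\rho_0}Q$ is an admissible direction. By Lemma 1 again,
$$0=\int\nabla Q:\nabla Z+\partial_QG:Z+2\sigma\kappa\varepsilon\,M(Q)\nabla\phi\cdot Z\nabla\phi\ \ge\ \int|\nabla Z|^2.$$
Hence $Z=0$. For $E_0$, use $E_0[Q,D]\ge E_0[\Pi Q,D]+\frac12\int|\nabla Z|^2$. ∎

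The bound depends only on $A$ and $B$. By comparison, [1, Theorem 5] gives a bound of order $\lambda^{-2/3}$ and assumes a uniformly $C^2$ normal field to the level sets of $\phi$.

We shall pass from boundedness to continuity by a standard estimate.

**Lemma 3.** *Let $Q\in H_0^1(\Omega)$ and $0<\alpha<1$. Suppose $\Delta Q$ is a measure on $\Omega$ with $|\Delta Q|(B_r\cap\Omega)\le Lr^{1+\alpha}$ for all balls of radius $r\le1$. Then $\|Q\|_{C^\gamma(\overline\Omega)}\le CL$ for some $\gamma=\gamma(\alpha,\Omega)\in(0,1)$.*

*Proof.* Summing over dyadic annuli shows that the Newtonian potential $v$ of this measure is bounded in $C^\alpha$ and has finite Dirichlet integral. The harmonic function $Q-v$ has $C^\alpha$ boundary values, so [17, Theorem 8.29] applies. ∎

## 4. Sharp-interface limit

Our main result is the following.

**Theorem 4.** *Let $\Omega$ be a bounded Lipschitz domain, and let $\varepsilon\to0$.*

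*(a) Every sequence in $\mathscr A$ of bounded energy has a subsequence with $Q_\varepsilon\rightharpoonup Q$ in $H_0^1$ and $\phi_\varepsilon\to1_D$ in $L^1$, where $(Q,D)\in\mathscr A_0$. Under this convergence,*
$$\liminf E_\varepsilon[Q_\varepsilon,\phi_\varepsilon]\ge E_0[Q,D].$$
*Every pair in $\mathscr A_0$ is the strong $H^1\times L^1$ limit of a sequence in $\mathscr A$ whose energies converge to $E_0[Q,D]$.*

*(b) Every sequence of minimizers of $E_\varepsilon$ has a subsequence with $Q_\varepsilon\to Q_0$ uniformly on $\overline\Omega$ and strongly in $H_0^1$, and $\phi_\varepsilon\to1_{D_0}$ in $L^1$. The limit minimizes $E_0$ over $\mathscr A_0$.*

*(c) For every minimizer $(Q_0,D_0)$ of $E_0$, the interface $\partial D_0\cap\Omega$ is an embedded $C^\infty$ surface. The field $Q_0$ is Hölder continuous on $\overline\Omega$, and is $C^\infty$ in $\Omega$ up to the interface from each side.*

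*(d) If $\partial\Omega$ is smooth, then $Q_0$ is Lipschitz on $\overline\Omega$, and all of $\partial D_0$ is a closed embedded $C^{1,1}$ surface.*

**Remark.** Part (c) holds for all parameter values. A minimizing tactoid of this model therefore has no pointed tips inside $\Omega$. This contrasts with the cusps found in [3] for a planar director model with strong anchoring.

### 4.1 Proof by Γ-convergence

For a phase field $\phi$ write
$$\bar\phi=\min\{\phi_+,1\},\qquad u=3\bar\phi^2-2\bar\phi^3,\qquad\delta=\sqrt\varepsilon f(Q,\nabla\phi)-\sqrt{W(\phi)/\varepsilon}.$$
Then $|u-\phi|\le\sqrt{W(\phi)}$, and
$$\varepsilon f(Q,\nabla\phi)^2+\varepsilon^{-1}W(\phi)\ge\tfrac13f(Q,\nabla u)+\delta^2.\tag{1}$$
If the energies are bounded, then $u_\varepsilon$ is bounded in $BV(\mathbb R^3)$ and $\int W(\phi_\varepsilon)\to0$. This gives the compactness in Theorem 4(a). The lower bound follows from (1), the lower semicontinuity of $J$, and the next lemma.

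**Lemma 5.** *Let $Q_k\rightharpoonup Q$ in $H_0^1$, and let $D$ have finite perimeter. If $u_k\in H_0^1$, $0\le u_k\le1$ and $u_k\to1_D$ in $L^1$, then*
$$\liminf\int f(Q_k,\nabla u_k)\ge\mathcal F_Q(D).$$
*Likewise, $\liminf\mathcal F_{Q_k}(D_k)\ge\mathcal F_Q(D)$ if $D_k\subset\Omega$ and $1_{D_k}\to1_D$ in $L^1$.*

*Proof.* Take $g_1,g_2\in C_c^1(\mathbb R^3;\mathbb R^3)$ with $|g_1|^2+|g_2|^2\le1$. Put
$$Y_k=g_1+\sqrt\kappa M(\Pi_\rho Q_k)g_2,$$
and define $Y$ from $Q$ in the same way. By Lemma 1, $|Y_k\cdot\xi|\le f(Q_k,\xi)$. Moreover $\operatorname{div}Y_k\rightharpoonup\operatorname{div}Y$ and $u_k\to1_D$ in $L^2$. Hence
$$\int f(Q_k,\nabla u_k)\ge\int u_k\operatorname{div}Y_k\longrightarrow\int_D\operatorname{div}Y=\int_{\partial^*D}Y\cdot\nu.$$
The supremum of the last integral over $g_1,g_2$ is $\mathcal F_{\Pi_\rho Q}(D)$. Let $\rho\to\infty$ and use Fatou's lemma. For sets, apply Gauss–Green on $D_k$. ∎

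The upper bound comes from a quantitative construction, which we reuse in Section 5.

**Lemma 6.** *Let $D\subset\Omega_{t_\varepsilon}$ be open with $P(D)\le L$, and let $d_D$ be its signed distance function, positive in $D$. Let $Q\in H_0^1$ satisfy $|Q|\le L$. Suppose that $\nabla d_D$ and $Q$ are $L$-Lipschitz in $\{|d_D|<1/L\}$. Then for $\varepsilon\le\varepsilon(L)$ there is $\phi\in H_0^1(\Omega)$ with*
$$\|\phi-1_D\|_{L^1}\le C(L)\varepsilon,\qquad E_\varepsilon[Q,\phi]\le E_0[Q,D]+C(L)\varepsilon.$$

*Proof.* Let $q(s)=(1+e^{-s})^{-1}$, so that $q'=q(1-q)$, and put
$$\chi(s)=\big(q(s)-\varepsilon e^{-s}\big)_+.$$
Since $q(s)\le e^s$, the profile $\chi$ vanishes for $s\le-\frac12|\log\varepsilon|$. Also $|\chi'|+|\chi-1_{\{s>0\}}|\le Ce^{-|s|}$. Where $\chi>0$, we have $|\chi'-\sqrt{W(\chi)}|\le2\varepsilon e^{-s}$. Thus
$$\int_{\mathbb R}\chi'^2+W(\chi)=\frac13+\int_{\mathbb R}\big(\chi'-\sqrt{W(\chi)}\big)^2\le\frac13+2\varepsilon.$$

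Put $b=f(Q,\nabla d_D)$, which is Lipschitz near $\partial D$. For a small $\eta=\eta(L)$, let $h$ be $d_D/b$ truncated at $\pm\eta$, and extend it by these constants. Set $\phi=\chi(h/\varepsilon)$. Outside $\Omega$ we have $b=b_0$ and $d_D\le-t_\varepsilon$, so $\phi=0$ there.

On $\{|h|<\eta\}$ we have $f(Q,\nabla h)=1+O(|h|)$. In normal coordinates over $y\in\partial D$,
$$dx=\big(b(y)+O(|h|)\big)\,dh\,d\mathcal H^2(y).$$
The region $\{|h|=\eta\}$ contributes an exponentially small amount. Consequently $\|\phi-1_D\|_{L^1}\le C\varepsilon$, and
$$\int\varepsilon f^2+\varepsilon^{-1}W\le\int_{\partial D}\int_{\mathbb R}\big(\chi'^2+W(\chi)\big)\big(b(y)+C\varepsilon|s|\big)\,ds\,d\mathcal H^2+C\varepsilon\le\tfrac13\mathcal F_Q(D)+C\varepsilon.$$
Finally, $|J[Q,\phi]-J[Q,1_D]|\le C\|\phi-1_D\|_{L^1}$. ∎

In the next lemma, $\varepsilon=0$ means that $\phi=1_D$ with $D\subset\Omega$.

**Lemma 7.** *For each $L$ there are $\eta,C>0$ and a compact set $\Omega'\subset\Omega$ with the following property. Suppose*
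$$0\le\varepsilon\le\eta,\qquad|Q|\le L,\qquad E_\varepsilon[Q,\phi]\le L,\qquad v:=\Big|\int\phi-V_0\Big|\le\eta.$$
*Then there is a smooth diffeomorphism $\Psi$, equal to the identity outside $\Omega'$, such that*
$$\|\Psi-\mathrm{id}\|_{C^1}\le Cv,\qquad\int\phi\circ\Psi^{-1}=V_0,\qquad E_\varepsilon[Q\circ\Psi^{-1},\phi\circ\Psi^{-1}]\le E_\varepsilon[Q,\phi]+Cv.$$

*Proof.* The indicator functions of sets $D\subset\Omega$ with $|D|=V_0$ and $P(D)\le3L/\sigma$ form a compact subset of $L^1$. None is constant on the connected set $\Omega$. Hence there are finitely many fields $X_j\in C_c^\infty(\Omega;\mathbb R^3)$ such that each of these sets satisfies $\int_D\operatorname{div}X_j>2$ for some $j$.

For small $\eta$, the compactness argument after (1) shows that $\phi$ is $L^1$-close to this family. So $\int\phi\operatorname{div}X_j>1$ for some $j$. Along the flow $\Psi_\tau$ of $X_j$, the volume $\int\phi\det\nabla\Psi_\tau$ has derivative at least $1/2$ for $|\tau|\le c$. It therefore equals $V_0$ at some $|\tau|\le2v$.

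All energy densities are nonnegative, and $f(Q,\xi)$ is comparable to $|\xi|$. A change of variables shows that the energy grows by a factor of at most $1+C|\tau|$. ∎

*Proof of the upper bound in Theorem 4(a).* Lemmas 6 and 7 give recovery sequences when $Q\in C_c^\infty(\Omega)$ and $D\subset\subset\Omega$ is smooth. By a diagonal argument, it suffices to approximate any pair in $\mathscr A_0$ by such pairs, with no increase of energy in the limit. We make three reductions.

First, $\Pi_\rho Q\to Q$ in $H^1$ as $\rho\to\infty$, and $\Pi_\rho$ does not increase $E_0$. So we may assume that $Q$ is bounded.

Second, a bounded $Q$ is the $H^1$ limit of uniformly bounded fields in $C_c^\infty(\Omega)$. A subsequence converges $\mathcal H^2$-a.e., so the energies converge by dominated convergence. We may thus assume $Q\in C_c^\infty(\Omega)$.

Third, a Lipschitz domain has a smooth inward transversal vector field, whose flow maps $\overline\Omega$ into $\Omega$ for small positive times. Move $D$ by this flow, and then approximate it by smooth sets. This gives smooth $D_k\subset\subset\Omega$ with $1_{D_k}\to1_D$ in $L^1$ and $P(D_k)\to P(D)$. Reshetnyak's continuity theorem gives $\mathcal F_Q(D_k)\to\mathcal F_Q(D)$; see [12, Chapters 13 and 20]. Lemma 7 restores the volume. ∎

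Lemma 5 also shows that $m(t)$ is attained. Testing with $Q=0$ and a fixed smooth droplet shows that $m_\varepsilon,m(t)\le C$.

**Corollary 8.** *There are $\Lambda,t_0>0$ such that, for small $\varepsilon$ and $0\le t\le t_0$,*
$$E_\varepsilon[Q,\phi]+\Lambda\Big|\int\phi-V_0\Big|\ge m_\varepsilon\qquad\text{for all }Q,\phi\in H_0^1,\tag{2}$$
$$E_0[Q,D]+\Lambda\big||D|-V_0\big|\ge m(t)\qquad\text{for all }Q\in H_0^1,\ D\subset\Omega_t.\tag{3}$$

*Proof.* By Lemma 1, we may assume $|Q|\le R$. Take $L\ge R$ larger than the minimum values, and take $t_0<\operatorname{dist}(\Omega',\partial\Omega)$. If the energy exceeds $L$, there is nothing to prove. If the volume error exceeds $\eta$, any $\Lambda\ge L/\eta$ suffices. Otherwise apply Lemma 7. ∎

### 4.2 Uniform estimates for minimizers

**Proposition 9.** *There is $\gamma\in(0,1)$ such that every minimizer $(Q,\phi)$ of $E_\varepsilon$ satisfies*
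$$\|Q\|_{C^\gamma(\overline\Omega)}\le C,\qquad-C\varepsilon\le\phi\le1+C\varepsilon,\qquad\int_\Omega\sqrt{W(\phi)}\le C\varepsilon.$$

*Proof.* Theorem 2 gives $|Q|\le R$, and the pair minimizes the left side of (2).

**Step 1. The phase field.** Outside $[-k\varepsilon,1+k\varepsilon]$ we have $|W'|\ge2k\varepsilon$. If $2\sigma k>\Lambda$, truncating $\phi$ to this interval strictly lowers the left side of (2), unless it changes nothing. This proves the pointwise bound on $\phi$. Varying $\phi$ in (2) now gives
$$2\varepsilon\operatorname{div}(a(Q)\nabla\phi)=\varepsilon^{-1}W'(\phi)+e,\qquad\|e\|_\infty\le C.\tag{4}$$

Let $\psi(s)$ equal $s/\eta$ for $s\le\frac14$ and $(s-1)/\eta$ for $s\ge\frac34$, in both cases truncated at $\pm1$. In between, let $\psi(s)=2-4s$. For small $\eta$ this is a Lipschitz function with $\psi(0)=0$, $\psi'\ge-4$ and $W'\psi\ge0$. Testing (4) with $\psi(\phi)$ gives
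$$\varepsilon^{-1}\int W'(\phi)\psi(\phi)\le8\varepsilon\int f(Q,\nabla\phi)^2+C\le C.$$
Let $\eta\to0$. Outside $[\frac14,\frac34]$ we have $|W'|\ge\sqrt W$, and on that interval $\sqrt W\le CW$. Hence $\int\sqrt{W(\phi)}\le C\varepsilon$.

**Step 2. Local energy bounds.** Let $B_r=B_r(x_0)$ be any ball with $\varepsilon\le r\le1$, and put $\zeta=2(|x-x_0|-r)_+/\varepsilon$. In (2), compare $\phi$ with $\max\{-\zeta,\min\{\phi,\zeta\}\}$.

The two functions differ only on $\{|\phi|>\zeta\}\subset B_{r+\varepsilon}$. On that set, the competitor's interfacial energy density vanishes in $B_r$ and is at most $C/\varepsilon$ in the surrounding shell. The other terms change by $O(r^3)$. Therefore
$$\varepsilon\int_{B_r}|\nabla\phi|^2\le Cr^2.$$

Now let $r<\varepsilon$. After dilation by $1/\varepsilon$, equation (4) is uniformly elliptic with bounded right side. The interior and boundary De Giorgi–Nash estimates [17, Chapter 8] give $\operatorname{osc}_{B_{2r}}\phi\le C(r/\varepsilon)^\alpha$ for some $\alpha\in(0,\frac14]$. Caccioppoli's inequality then yields
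$$\varepsilon\int_{B_r}|\nabla\phi|^2\le C\varepsilon r(r/\varepsilon)^{2\alpha}\le Cr^{1+2\alpha}.$$

**Step 3. The tensor field.** The equation for $Q$ gives $|\Delta Q|\le C(1+\varepsilon|\nabla\phi|^2)$. Apply Step 2 and Lemma 3. ∎

*Proof of Theorem 4(b).* By (a), minimizers converge along a subsequence to a minimizer of $E_0$, and $m_\varepsilon\to m_0$. The Dirichlet integral and the rest of the energy are separately lower semicontinuous, so both converge. This gives strong $H^1$ convergence. Uniform convergence follows from Proposition 9 and the Arzelà–Ascoli theorem. ∎

### 4.3 Regularity of the limit

We use two known results.

**(R1) Almost minimizers** [13, Theorem 1.1]. Let $\mathcal F$ have integrand $\sqrt{\nu\cdot a(x)\nu}$, where $a\in C^\gamma$ is uniformly elliptic. Suppose that
$$\mathcal F(D;B_r)\le\mathcal F(F;B_r)+Cr^{2+\gamma}\quad\text{whenever }F\triangle D\subset\subset B_r\cap U,\ r<1,$$
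where $U\subset\mathbb R^3$ is open. Then $\partial D\cap U$ is a $C^{1,\beta}$ surface, with $\beta=\gamma/4$.

When $U=\mathbb R^3$, the surface is a single graph of bounded $C^{1,\beta}$ norm in each ball of a fixed radius centred on it. The bound and the radius depend only on the data. Indeed, blow-ups along any sequence of such sets converge to an entire minimizer with constant coefficients, which in $\mathbb R^3$ is a half-space. So the small-excess theorem of [13, Section 9] applies at a uniform scale.

**(R2) Transmission problems.** Let $\Delta v=h+g\,\mathcal H^2|_\Sigma$, with $\Sigma\in C^{k,\beta}$ and $g\in C^{k-1,\beta}$. Let $h$ be bounded if $k=1$, and $C^{k-2,\beta}$ up to $\Sigma$ from each side if $k\ge2$. Then $v$ is $C^{k,\beta}$ up to $\Sigma$ from each side, with local estimates. See [14, 15] for $k=1$. The higher cases follow by flattening $\Sigma$ and differentiating tangentially; see also [16, Chapter 3].

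We prove Theorem 4(c) together with the following uniform version of Theorem 4(d).

**Proposition 10.** *Let $\partial\Omega$ be smooth. After decreasing $t_0$, there is $N$ such that, for $0\le t\le t_0$, all $Q\in H_0^1$ and all $D\subset\Omega$,*
$$\mathcal E_t[Q,D]:=E_0[Q,D]+\Lambda\big||D|-V_0\big|+N|D\setminus\Omega_t|\ \ge\ m(t).\tag{5}$$
*For the minimizers defining $m(t)$, the field $Q$ is Lipschitz and $\partial D$ is an embedded $C^{1,1}$ surface, uniformly in $t$.*

*Proof of Proposition 10 and Theorem 4(c).* Let $N\ge1$, and let $(Q,D)$ minimize $\mathcal E_t$. A minimizer exists by Lemma 5. If $\Omega$ is only Lipschitz, take $t=0$ and $N=1$; by (3), every minimizer of $E_0$ over $\mathscr A_0$ then minimizes $\mathcal E_0$. In Steps 1–4, constants do not depend on $N$.

**Step 1. Hölder continuity.** Theorem 2 gives $|Q|\le R$. Comparison with $D\setminus B_r$ gives $P(D;B_r)\le Cr^2$ for every ball with $r\le1$. In $\Omega$,
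$$\Delta Q=\partial_QG(Q,1_D)+g\,\mathcal H^2|_{\partial^*D},\qquad g=\tfrac\sigma3\partial_Qf(Q,\nu),\tag{6}$$
where the gradients are taken in $\mathcal S_0$. Since $g$ is bounded, Lemma 3 gives $\|Q\|_{C^\gamma}\le C$.

**Step 2. Almost minimality.** For every $F\subset\Omega$, minimality gives
$$\mathcal F_Q(D)\le\mathcal F_Q(F)+CN|F\triangle D|.\tag{7}$$
By (R1), $\partial D\cap\Omega$ is $C^{1,\beta}$. By (R2), $Q$ is $C^{1,\beta}$ up to it from each side.

Now let $\partial\Omega$ be smooth. Near $\partial\Omega$, let $n$ be the outer unit normal to the surfaces parallel to $\partial\Omega$. Put $Y=\theta\,\partial_\xi f(Q,n)$, where $\theta$ is a cutoff equal to $1$ within distance $t_0$ of $\partial\Omega$. Then $Y\cdot\xi\le f(Q,\xi)$, with equality on $\partial\Omega_t$ when $\xi=n$. For any bounded set $F\subset\mathbb R^3$ of finite perimeter,
$$\mathcal F_Q(\Omega_t)=\int_{\Omega_t}\operatorname{div}Y\le\mathcal F_Q(F\cup\Omega_t)+\int_{F\setminus\Omega_t}|\operatorname{div}Y|.$$
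Combine this with $\mathcal F_Q(F\cap\Omega_t)+\mathcal F_Q(F\cup\Omega_t)\le\mathcal F_Q(F)+\mathcal F_Q(\Omega_t)$ to obtain
$$\mathcal F_Q(F\cap\Omega_t)\le\mathcal F_Q(F)+C\int_{F\setminus\Omega_t}(1+|\nabla Q|).\tag{8}$$

Since $\nabla Q=0$ outside $\Omega$, inequality (8) with $t=0$ extends (7) to all bounded $F\subset\mathbb R^3$. The dilated set $ND$ thus satisfies (R1) in $\mathbb R^3$, with constants independent of $N$ and $t$.

**Step 3. A gradient bound sublinear in $N$.** Keep $\partial\Omega$ smooth and fix $x_0\in\overline\Omega$. Use the variable $y=N(x-x_0)$, and mark rescaled objects by a tilde. Put
$$\tilde Q(y)=N\big(Q(x)-Q(x_0)\big).$$
By Step 1, $|\tilde Q|\le CN^{1-\gamma}$ in $B_3$. Moreover $\tilde Q$ is constant on $\partial\tilde\Omega$, and
$$\Delta\tilde Q=O(1)+\tilde g\,\mathcal H^2|_{\partial\tilde D}\quad\text{in }\tilde\Omega,\qquad\|\tilde g\|_{C^\beta}\le C.$$

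Let $S$ be the Newtonian potential of this surface measure multiplied by a cutoff equal to $1$ on $B_2$. By (R2), $S$ is bounded in $C^{1,\beta}$ on each side of $\partial\tilde D$. The wall $\partial\tilde\Omega$ lies entirely in the closed exterior side, so $S|_{\partial\tilde\Omega}$ is bounded in $C^{1,\beta}$.

Thus $\tilde Q-S$ has bounded Laplacian in $\tilde\Omega\cap B_2$, and has $C^{1,\beta}$ values on the wall. By [17, Section 8.11], its $C^{1,\beta}$ norm in $\tilde\Omega\cap B_1$ is at most $CN^{1-\gamma}$. We conclude that
$$\|\nabla Q\|_\infty\le CN^{1-\gamma}.$$
For fixed $N$, the same argument bounds $Q$ in $C^{1,\beta}$ on each side of $\partial D$, up to the wall.

**Step 4. Proof of (5).** By (8) and Step 3,
$$\mathcal E_t[Q,D\cap\Omega_t]\le\mathcal E_t[Q,D]+(CN^{1-\gamma}-N)\,|D\setminus\Omega_t|.$$
Fix $N$ so large that $CN^{1-\gamma}<N$. Then $D\subset\Omega_t$, and (3) gives (5). In particular, every minimizer for $m(t)$ minimizes $\mathcal E_t$ and satisfies the preceding estimates. From now on, $(Q,D)$ is such a minimizer.

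**Step 5. Smoothness of the free interface.** This step also applies to Lipschitz $\Omega$, with $t=0$. Transport both $Q$ and $D$ by the flow of $X\in C_c^\infty(\Omega_t;\mathbb R^3)$. By (3), the derivative of $E_0$ is bounded by $\Lambda|\int_D\operatorname{div}X|$. It therefore equals $\ell\int_D\operatorname{div}X$ for a constant $\ell$ with $|\ell|\le\Lambda$.

The derivative of $J$ is $\int T:\nabla X$, where
$$T_{ij}=\big(\tfrac12|\nabla Q|^2+G(Q,1_D)\big)\delta_{ij}-\partial_iQ:\partial_jQ.$$
By (6), $T$ is divergence-free in each phase. It is continuous up to the interface from each side, so this derivative equals $\int_{\partial D}X\cdot[T]\nu$, where $[T]=T^{\rm in}-T^{\rm out}$.

Locally write $D=\{x_3<w(x')\}$, and put
$$\hat Q(x')=Q(x',w(x')),\qquad\hat f(Q,p)=f(Q,(-p,1)).$$
Take $X=\zeta(x')e_3$ near the graph. The transport replaces $w$ by $w+\tau\zeta$ and leaves $\hat Q$ unchanged. Hence, in the weak sense,
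$$-\tfrac\sigma3\operatorname{div}\hat f_p(\hat Q,\nabla w)=\ell-e_3\cdot[T](-\nabla w,1).\tag{9}$$
This equation is uniformly elliptic, because $\nabla w$ is bounded.

Suppose $w\in C^{k,\beta}$ and $Q$ is $C^{k,\beta}$ on each side. Then $\hat Q\in C^{k,\beta}$, and the right side of (9) is $C^{k-1,\beta}$. Difference quotients and Schauder estimates give $w\in C^{k+1,\beta}$. Thus $g\in C^{k,\beta}$, and (R2) shows that $Q$ is $C^{k+1,\beta}$ on each side. Induction from $k=1$ proves Theorem 4(c).

**Step 6. Contact points.** Let $\partial\Omega$ be smooth. At a point of $\partial D\cap\partial\Omega_t$ the two surfaces are tangent. In a chart of uniform size they are graphs $w\le w_0$.

Vary $w$ in both directions in the extended inequality (7), keeping the Lipschitz field $Q$ fixed. This gives $|\operatorname{div}\hat f_p(\hat Q,\nabla w)|\le C$. Difference quotients and $L^p$ estimates then give $w\in W^{2,p}_{\rm loc}$ for all finite $p$.

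Put $\mathcal L=\hat f_{p_ip_j}(\hat Q,\nabla w)\partial_{ij}$, whose coefficients are $C^\beta$. The function $v=w_0-w\ge0$ satisfies $|\mathcal Lv|\le C$. By (9) and Step 3, $\mathcal Lv$ agrees on $\{v>0\}$ with a function bounded in $C^\beta$.

Suppose $v(x')>0$, and let $z$ be a nearest zero of $v$, at distance $r$. Harnack's inequality gives $v\le Cr^2$ on $B_{2r}(z)$. The Schauder estimate on $B_r(x')$ then gives $|D^2v(x')|\le C$. On $\{v=0\}$ we have $D^2v=0$ a.e. At a fixed distance from the contact set, Schauder estimates apply directly to (9). This proves the uniform $C^{1,1}$ bound. ∎

## 5. Rate of convergence

**Theorem 11.** *(a) For every bounded Lipschitz domain, $m_\varepsilon\ge m_0-C\varepsilon$. If some minimizer of $E_0$ has $D_0\subset\subset\Omega$, then $|m_\varepsilon-m_0|\le C\varepsilon$.*

*(b) If $\partial\Omega$ is smooth, then*
$$|m_\varepsilon-m(t_\varepsilon)|\le C\varepsilon,\qquad t_\varepsilon=\tfrac12\Big(1+\frac{\omega_as_+^2}{9\omega_p}\Big)^{1/2}\varepsilon|\log\varepsilon|.$$
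*In particular, $-C\varepsilon\le m_\varepsilon-m_0\le C\varepsilon|\log\varepsilon|$.*

*Proof.* **Step 1. Upper bounds.** In (a), Theorem 4(c) allows us to apply Lemma 6 to $(Q_0,D_0)$. In (b), apply Lemma 6 to a minimizer for $m(t_\varepsilon)$. Its hypotheses hold with a uniform $L$ by Proposition 10. In both cases the volume error is $O(\varepsilon)$, and (2) gives the upper bound.

For smooth $\Omega$, insert a minimizer for $m(t)$ into (5) at a level $t'\ge t$. This gives
$$0\le m(t')-m(t)\le N|\Omega_t\setminus\Omega_{t'}|\le C(t'-t).\tag{10}$$

**Step 2. Level sets.** Let $(Q,\phi)$ minimize $E_\varepsilon$. Define $u$ and $\delta$ as in (1), and put $D_s=\{u>s\}$. By Proposition 9,
$$\int_0^1\|1_{D_s}-\phi\|_{L^1}\,ds=\int_\Omega u|1-\phi|+(1-u)|\phi|\le C\int_\Omega\sqrt{W(\phi)}\le C\varepsilon.$$
Both $|J[Q,\phi]-J[Q,1_{D_s}]|$ and $\big||D_s|-V_0\big|$ are at most $C\|1_{D_s}-\phi\|_{L^1}$. The coarea formula gives $\int f(Q,\nabla u)=\int_0^1\mathcal F_Q(D_s)\,ds$. Hence (1) yields
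$$m_\varepsilon\ge\int_0^1\Big(E_0[Q,D_s]+\Lambda\big||D_s|-V_0\big|\Big)ds+\sigma\int_\Omega\delta^2-C\varepsilon.$$
Together with (3), this proves (a). For smooth $\Omega$, inequality (5) gives
$$m_\varepsilon\ge m(t)-N\int_{\Omega\setminus\Omega_t}u+\sigma\int_\Omega\delta^2-C\varepsilon.\tag{11}$$

**Step 3. The wall layer.** Proposition 9 gives $|Q|\le Ct_\varepsilon^\gamma$ in $\Omega\setminus\Omega_{t_\varepsilon}$. There
$$f(Q,\xi)\ge b_\varepsilon|\xi|,\qquad b_\varepsilon=b_0-Ct_\varepsilon^\gamma.$$
Use normal coordinates $(y,r)$, where $y\in\partial\Omega$ and $r$ is the distance to the wall. Since $\sqrt{W(s)}\le s$ on $[0,1]$, the definition of $\delta$ gives, on almost every ray,
$$\varepsilon b_\varepsilon|\partial_r\bar\phi|\le\bar\phi+\sqrt\varepsilon\,|\delta|,\qquad\bar\phi(y,0)=0.$$
The Gronwall and Cauchy–Schwarz inequalities imply
$$\bar\phi(y,r)^2\le Ce^{2r/(b_\varepsilon\varepsilon)}\int_0^r\delta(y,r')^2\,dr'.$$

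Take $t=t_\varepsilon-j\varepsilon$, with $j>0$ a constant. We have $u\le3\bar\phi^2$ and $2t_\varepsilon/(b_\varepsilon\varepsilon)=|\log\varepsilon|+o(1)$. Therefore
$$\int_{\Omega\setminus\Omega_t}u\le C\varepsilon e^{2t/(b_\varepsilon\varepsilon)}\int_\Omega\delta^2\le Ce^{-2j/b_0}\int_\Omega\delta^2,$$
with $C$ independent of $j$. Fix $j$ so large that $CNe^{-2j/b_0}\le\sigma$. Then (11) and (10) give
$$m_\varepsilon\ge m(t_\varepsilon-j\varepsilon)-C\varepsilon\ge m(t_\varepsilon)-C\varepsilon.\qquad∎$$

The next example shows that neither wall contact nor the logarithm can be excluded.

**Proposition 12.** *Let $D_*=\{|x'|<4,\ 0<x_3<1\}$. Let $\Omega$ be a bounded smooth domain with $D_*\subset\Omega\subset\mathbb R^2\times(0,1)$, and let $V_0=|D_*|=16\pi$. Fix $A,B,\lambda,\omega_p$, and let $\omega_a,\omega_v>0$ be sufficiently small. Then no minimizer of $E_0$ has $D_0\subset\subset\Omega$, and*
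$$c\,\varepsilon|\log\varepsilon|\le m_\varepsilon-m_0\le C\varepsilon|\log\varepsilon|.$$
*In particular, assumption 2 of the introduction fails along every subsequence of minimizers.*

*Proof.* Let $(Q,D)$ be a minimizer for $m(t)$. The constants in Proposition 10 and (10) are uniform for $\omega_a,\omega_v\le1$. From $E_0[Q,D]\le E_0[Q,D_*]+Ct$ and $P(D_*)=40\pi$ we obtain
$$P(D)\le40\pi+C(\omega_a+\omega_v+t)\le41\pi.$$
The divergence theorem for the field $(2x_3-1)e_3$ gives $\int_{\partial D}|\nu_3|\ge32\pi$. By Cauchy–Schwarz,
$$\int_{\partial D}\nu_3^2\ge(32/41)^2P(D)\ge\tfrac12P(D).$$

The linear map $\Psi_\tau=\operatorname{diag}(e^{-\tau},e^{-\tau},e^{2\tau})$ preserves volume. For $\tau=ct$ with $c$ small, it maps $\Omega_t$ into $\Omega$. Moreover,
$$P(\Psi_\tau D)=P(D)+\tau\int_{\partial D}(1-3\nu_3^2)+O(\tau^2)\le P(D)-16\pi\tau+C\tau^2.$$

Keep $Q$ fixed. It is uniformly Lipschitz, and $f(Q,\xi)-|\xi|$ has Lipschitz constant $O(\omega_a)$ for $|Q|\le R$ and $|\xi|$ near $1$. Also $|\Psi_\tau D\triangle D|\le C\tau$. Hence
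$$m_0\le E_0[Q,\Psi_\tau D]\le m(t)-\tfrac{16\pi\sigma}3\tau+C(\omega_a+\omega_v+\tau)\tau.$$
It follows that $m(t)\ge m_0+ct$ for all small $t$. A minimizer compactly contained in $\Omega$ would give $m(t)=m_0$ for small $t$, so none exists. The energy bounds follow from Theorem 11(b), and the last assertion from Theorem 4(b). ∎

## 6. Conclusion and discussions

The sharp-interface limit of [1] holds in every bounded Lipschitz container, with no assumption on the minimizers and with all droplets of finite perimeter as competitors. The continuity of the tensor field and the smoothness of the free interface follow from minimality. In a smooth container, the diffuse model behaves, up to an energy error $O(\varepsilon)$, like the sharp model with a layer of thickness $t_\varepsilon$ excluded along the wall.

We have not computed the term of order $\varepsilon$, nor a rate for the minimizers themselves. Our maximum principle uses the one-constant elastic energy, so unequal elastic constants would need another argument. The modified model of [2] is also not covered, because its elastic coefficient degenerates outside the droplet.
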